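\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[WKBJ method with half a derivative]{WKBJ approximation for linearly coupled systems with half a derivative: reaction-diffusion systems in rough media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The WKBJ method is a standard tool for studying Turing instability in heterogeneous media. We show that its validity for a coupled system $\eps^2\y''+\Q(x)\y=0$ rests on only half a derivative of $\Q$. The matrix is assumed diagonalizable, with nonzero eigenvalues of constant multiplicity. It may be the sum of an absolutely continuous function and a Dini continuous function in $H^{1/2}$, and it need not be symmetric. In the exponential case the approximation holds for all small $\eps$. In the oscillatory case, and for a complex spectrum under a sign condition, it holds for $1/\eps$ in a set of logarithmic density one. We give explicit error bounds, and H\"older continuous $2\times2$ systems for which the approximation holds if and only if $\Q\in H^{1/2}$. Finally, we prove the quantization rule for the growth rates of a reaction-diffusion system with any number of species and rough kinetics, away from turning points.
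\end{abstract}

\maketitle

\section{Introduction}

Turing's mechanism of pattern formation \cite{Turing} is usually analysed in a homogeneous medium, where Fourier modes solve the linearized equations. Developing tissues are seldom homogeneous. For small diffusion and spatially varying kinetics, Krause et al.\ \cite{Krause} replaced the Fourier modes by WKBJ modes, and formally obtained local Turing conditions and a selection rule for the growth rates. Gaffney et al.\ \cite{Gaffney} extended this to cross-diffusion. These calculations differentiate the eigenvectors of a coefficient matrix, and it is natural to ask how irregular a medium they can tolerate.

The underlying problem is the system $\eps^2\y''+\Q(x)\y=0$. Kov\'a\v{c} and Klika \cite{KK} treated diagonalizable $\Q$ with nonzero eigenvalues of class $\mathcal C^2$, comparing solutions with Airy-type functions multiplied by an eigenvector. The theory that goes back to Birkhoff and Langer \cite{BL}, in its recent low-regularity form \cite{SS,KS,Vlad}, covers first-order systems with a diagonal leading matrix and an integrable lower-order term. Diagonalization turns $\Q'$ into such a term, so this approach reaches absolutely continuous $\Q$. We know of no weaker assumption under which the WKBJ formula has been proved for general coupled systems.

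More is known for a single equation. Colombini, De Giorgi and Spagnolo \cite{CDS} showed that a H\"older continuous coefficient can amplify oscillatory solutions without bound along a sequence of resonant frequencies; see \cite{GG} for later developments. Christ and Kiselev \cite{CK} proved WKBJ asymptotics at infinity, for almost every energy, under $L^p$ conditions with $p<2$. Bessonov and Denisov \cite{BD} characterized the Szeg\H{o} class of strings by square-summable local oscillations of the density. These works suggest that square-integrability conditions should suffice once some frequencies are discarded.

Here we prove such a result for coupled systems, and identify the Sobolev space $H^{1/2}$ as the threshold. Our class contains all absolutely continuous matrices, all matrices in $H^s$ or $\mathcal C^s$ with $s>1/2$, and their sums. After rescaling, $s>1/2$ corresponds to the range $p<2$ of \cite{CK}, and $H^{1/2}$ to its endpoint. The obstruction just below the threshold comes from the coupling: the eigenvectors sweep out an infinite area, so their geometric phase diverges.

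We borrow smoothing at the scale of the wavelength from \cite{CDS}, the transport of eigenvectors from Kato \cite{Kato}, and the basic tools of asymptotic integration from \cite{Levinson,HW,HL}. The main new step is a product of transformations, one for each dyadic scale, which handles oscillating and damped modes together.

Section \ref{system} contains the approximation theorems, of which Theorem \ref{thm:main} is the main one, and the counterexamples. Section \ref{RD} applies them to reaction-diffusion (RD) equations. Two technical lemmas are proved in Appendix \ref{details}.

\section{WKBJ approximation for a system of ODEs}\label{system}

Each theorem below is stated after its derivation, which is its proof. We consider
\begin{equation}\label{ode}
\eps^2\y''+\Q(x)\y=0,\qquad x\in[0,L],
\end{equation}
with a continuous complex $n\times n$ matrix $\Q$, under two assumptions.
\begin{itemize}
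\item[(H1)] $\Q=\sum_{j=1}^r\mu_j\Pi_j$, where the eigenvalues $\mu_j(x)$ are continuous, nonzero and mutually distinct, and the spectral projections $\Pi_j(x)$ have constant ranks $n_j$.
\item[(H2)] $\Q=\Q_0+\Q_1$, where $\Q_1$ is absolutely continuous, and $\Q_0$ is Dini continuous and belongs to $H^{1/2}(0,L)$.
\end{itemize}
Extend $\Q_0$ to an even $2L$-periodic function, and let $\omega_p(h)$ be the supremum of $\|\Q_0(\cdot+t)-\Q_0\|_{L^p(0,2L)}$ over $|t|\le h$. The condition on $\Q_0$ says that
\[
\tau(h)=\int_0^h\Big(\frac{\omega_\infty(t)}{t}+\frac{\omega_2(t)^2}{t^2}\Big)dt<\infty .
\]
Put $\eta(h)=\omega_2(h)^2/h$. Since $\omega_p$ is nondecreasing and $\omega_p(2t)\le2\omega_p(t)$,
\begin{equation}\label{eta}
\omega_\infty(h)+\eta(h)\le C\tau(h),\qquad \sum_{m\ge0}\eta(2^{-m})<\infty .
\end{equation}
Constants $C,c>0$ never depend on $x$, $h$ or $\eps$. For $\Q_0\in\mathcal C^\alpha$ with $1/2<\alpha\le1$, both $\tau$ and $\eta$ are $O(h^{2\alpha-1})$.

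Fix continuous branches of $\gamma_j=\sqrt{-\mu_j}$ and $\gamma_j^{1/2}$, and let $\xi_j(x)=\int_0^x\gamma_j$. A \emph{mode} is a pair $a=(j,\pm)$, and its \emph{exponent} is $\sigma_a=\pm\gamma_j$. The $2r$ exponents are distinct at every point. We seek solutions with
\begin{equation}\label{wkb}
\y=e^{\pm\xi_j/\eps}\big(\gamma_j^{-1/2}\p+O(\delta)\big),\qquad
\eps\y'=e^{\pm\xi_j/\eps}\big(\pm\gamma_j^{1/2}\p+O(\delta)\big)
\end{equation}
uniformly on $[0,L]$. Here $\p(x)$ is a continuous eigenvector for $\mu_j$, independent of $\eps$, and $\delta$ is small.

The error must be allowed to leave the eigenspace, in contrast to the exact product form used in \cite{KK}. For instance, let $\p=(\cos x,\sin x)^T$ be an eigenvector for $\mu_1=-1$. If $\y=f\p$ solves \eqref{ode}, the two components give $f'=0$ and $(1+\eps^2)f=0$, so $\y=0$.

\subsection{Reduction to a nearly diagonal system}\label{reduction}

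As $\Q$ may be nowhere differentiable, we work with a smoothed matrix. Let $\Q_{0,h}$ be the convolution of $\Q_0$ with a standard mollifier of width $h$, and let $\Q_h=\Q_{0,h}+\Q_1$. Then
\begin{equation}\label{moll}
\|\Q-\Q_h\|_p+h\|\Q_{0,h}'\|_p+h\|\partial_h\Q_h\|_p\le C\omega_p(h),\qquad p=2,\infty .
\end{equation}
For small $h$ the eigenvalues of $\Q_h(x)$ form $r$ clusters. Let $\Pi_{j,h}$ be their Riesz projections, and let $\gamma_{j,h}$ be the square root of $-n_j^{-1}\tr(\Q_h\Pi_{j,h})$ near $\gamma_j$. Locally in $x$, these are fixed analytic functions of the matrix $\Q_h(x)$. They differ from $\Pi_j$ and $\gamma_j$ by $O(d)$, where $d=|\Q-\Q_h|$.

Choose $T_0$ with $T_0^{-1}\Q(0)T_0=\diag(\mu_j(0)\I_{n_j})$, and define $T_h$ by Kato's equation
\[
T_h'=\mathcal AT_h,\qquad \mathcal A=\sum_j\Pi_{j,h}'\Pi_{j,h},\qquad T_h(0)=\sum_j\Pi_{j,h}(0)\Pi_j(0)T_0 .
\]
We have $[\mathcal A,\Pi_{j,h}]=\Pi_{j,h}'$ and $\Pi_{j,h}\mathcal A\Pi_{j,h}=0$. Hence $T_h^{-1}\Pi_{j,h}T_h$ is the $j$th coordinate projection, and the diagonal blocks of $T_h^{-1}T_h'$ vanish. Lemma \ref{transport} shows that
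\[
T_h=T+O(\tau(h))
\]
uniformly, for a continuous invertible matrix $T$. We call $\p=T\mathbf c$, with a constant vector $\mathbf c\ne0$ in the $j$th block, a \emph{transported eigenvector}. For $\Q_0=0$ this means $\Pi_j\p=\p$ and $\Pi_j\p'=0$, as in the formal theory.

From now on we write
\[
k=1/\eps,\qquad K=2^m\le k<2K,\qquad h=1/K .
\]
With $\Gamma=\diag(\gamma_{j,h}\I_{n_j})$, substitute
\[
\begin{pmatrix}\y\\ \eps\y'\end{pmatrix}=P_hZ,\qquad
P_h=\begin{pmatrix}T_h\Gamma^{-1/2}&T_h\Gamma^{-1/2}\\ T_h\Gamma^{1/2}&-T_h\Gamma^{1/2}\end{pmatrix}.
\]
Setting $\Delta=-\Gamma^{-1/2}(T_h^{-1}\Q T_h+\Gamma^2)\Gamma^{-1/2}$, we obtain
\begin{equation}\label{Zraw}
Z'=\left[k\begin{pmatrix}\Gamma&0\\0&-\Gamma\end{pmatrix}+\frac k2\begin{pmatrix}\Delta&\Delta\\-\Delta&-\Delta\end{pmatrix}-P_h^{-1}P_h'\right]Z .
\end{equation}
We index the blocks of $2n\times2n$ matrices by modes, and call a matrix \emph{off-diagonal} if its $(a,a)$ blocks vanish. Let $\Lambda=\diag(\sigma_a\I_{n_j})$.

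The term $P_h^{-1}P_h'$ is off-diagonal. Indeed, differentiating $T_h$ contributes the vanishing diagonal blocks of $T_h^{-1}T_h'$, while differentiating $\Gamma$ only couples $(j,+)$ to $(j,-)$. By the chain rule this term equals $\Theta_h[\Q_h']$, where the linear maps $\Theta_h(x)$ have off-diagonal values and satisfy $\Theta_h=\Theta+O(\tau(h))$ uniformly.

Next, $\Delta=O(d)$. Since $\Pi_j(\Q-\mu_j)=(\Q-\mu_j)\Pi_j=0$, we also have
\[
\Pi_{j,h}(\Q-\mu_j)\Pi_{j,h}=(\Pi_{j,h}-\Pi_j)(\Q-\mu_j)(\Pi_{j,h}-\Pi_j)=O(d^2).
\]
The $j$th diagonal block of $\Delta$ is therefore
\[
\gamma_{j,h}^{-1}(\gamma_j^2-\gamma_{j,h}^2)\I+O(d^2)=2(\gamma_j-\gamma_{j,h})\I+O(d^2).
\]
So the diagonal part of \eqref{Zraw} is $k\Lambda+O(kd^2)$, with the exponents of the \emph{unsmoothed} matrix. Altogether,
\begin{equation}\label{Z}
Z'=(k\Lambda+V+B+E_0)Z,\qquad V=V_0+\frac kKV_1 .
\end{equation}
Here $B=-\Theta[\Q_1']$ is a fixed integrable off-diagonal matrix, $V_0=-\Theta_h[\Q_{0,h}']$, and $V_1$ collects the off-diagonal terms containing $\Delta$. The matrices $V_0,V_1$ depend on $K$ but not otherwise on $k$. By \eqref{eta} and \eqref{moll},
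\begin{equation}\label{V}
\|V_i\|_\infty\le CK\omega_\infty(h),\qquad \|V_i\|_2^2\le CK\eta(h),\qquad \|E_0\|_1\le C\tau(h).
\end{equation}

The difficulty is that $V$ may be large in $L^1$. Suppose that we can find an absolutely continuous matrix $G$ with
\begin{equation}\label{G}
G'=k[\Lambda,G]+VG-F,\qquad \|G-\I\|_\infty+\|F\|_1\le\delta_0\le\tfrac12 .
\end{equation}
The substitution $Z=G\tilde Z$ then replaces $V+B+E_0$ by $G^{-1}(F+(B+E_0)G)$, which is $B+O(\delta_0+\tau(h))$ in $L^1$.

The term $B$ is removed in the same way. Given $\theta>0$, approximate the blocks $B_{ab}/(\sigma_b-\sigma_a)$ by smooth ones, to get $H\in\mathcal C^1$ with $\|B+[\Lambda,H]\|_1\le\theta$. Then $\I+H/k$ satisfies \eqref{G} with $B$ in place of $V$, and with error at most $\theta+C_\theta/k$. Letting $\theta\to0$ slowly, we get an error $\beta(K)\to0$, and $\beta=0$ if $\Q_1=0$. Thus \eqref{G} yields the normal form
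\begin{equation}\label{normal}
Z=(\I+O(\delta))U,\qquad U'=(k\Lambda+E)U,\qquad \|E\|_1\le C\delta,
\end{equation}
with $\delta=\delta_0+\tau(h)+\beta(K)$.

Call a mode $a$ \emph{admissible} if for every $b$ there is $x_b\in[0,L]$ such that $\Re(\sigma_b-\sigma_a)$ is nonnegative for $x<x_b$ and nonpositive for $x>x_b$. For such a mode and a vector $\mathbf c$ in block $a$, we follow Levinson \cite{Levinson} and solve
\[
W_b(x)=\mathbf c_b+\int_{x_b}^x\exp\Big(k\int_t^x(\sigma_b-\sigma_a)\Big)(EW)_b(t)\,dt .
\]
All the exponentials have modulus at most one. For small $\delta$ this is a contraction in the supremum norm, and $W=\mathbf c+O(\delta)$. The function $U=\exp(k\int_0^x\sigma_a)W$ solves \eqref{normal}, and returning to $\y$ gives \eqref{wkb} with $\p=T\mathbf c$. If all modes are admissible, these solutions span the solution space, because $P_h$ has a bounded inverse. It remains to construct $G$.

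\subsection{Exponential case}\label{exponential}

Assume that the real parts of the exponents are distinct at every point, as happens when the spectrum of $\Q$ is negative. Then all modes are admissible, and the argument of Hartman and Wintner \cite{HW} applies.

Let $X$ be the off-diagonal solution of $X'=k[\Lambda,X]+V$ whose block $(a,b)$ vanishes at $0$ if $\Re(\sigma_a-\sigma_b)<0$, and at $L$ otherwise. Each block is an integral of $V_{ab}$ against a kernel bounded by $e^{-cK|x-t|}$, so $\|X\|_p\le CK^{-1}\|V\|_p$. The matrix $G=\I+X$ satisfies \eqref{G} with $F=VX$, and \eqref{V} gives
\[
\|X\|_\infty\le C\omega_\infty(h),\qquad \|F\|_1\le\|V\|_2\|X\|_2\le C\eta(h).
\]
Since $h<2\eps$, we have proved the following.

\begin{theorem}\label{thm:exp}
Assume (H1), (H2), and that the numbers $\Re\sigma_a(x)$ are distinct for each $x$. For every mode, every corresponding transported eigenvector and all small $\eps$, equation \eqref{ode} has a solution \eqref{wkb} with $\delta=\tau(2\eps)+\beta(K)\to0$. If $\Q\in\mathcal C^\alpha$ with $1/2<\alpha\le1$, the error is $O(\eps^{2\alpha-1})$.
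\end{theorem}

\subsection{Oscillatory case and complex spectrum}\label{oscillatory}

When two exponents have the same real part, the preceding kernel no longer decays, and $V$ can resonate with the difference of the phases. We treat this case together with that of a complex spectrum, assuming the following.
\begin{itemize}
\item[(H3)] $[0,L]$ can be divided into finitely many intervals, on each of which no function $\Re(\sigma_a-\sigma_b)$ takes both signs.
\end{itemize}
If the spectrum is real, with eigenvalues of either sign, then (H3) holds and all modes are admissible. The same is true whenever the real parts have a non-strict ordering that is independent of $x$.

Refine the division so that on each interval, for each $a\ne b$, either the real or the imaginary part of $\sigma_a-\sigma_b$ is bounded away from zero. Fix one of these intervals, $I$. Call the block $(a,b)$ \emph{forward} if $\Re(\sigma_a-\sigma_b)\le0$ on $I$, and \emph{backward} otherwise. Write
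\[
e_{ab}(x,t)=\exp\Big(k\int_t^x(\sigma_a-\sigma_b)\Big).
\]

For an interval $J\subset I$, let $X_J$ be the off-diagonal solution of $X'=k[\Lambda,X]+V$ on $J$ whose forward blocks vanish at the left end, and whose backward blocks vanish at the right end. Let $\mathcal D_i$ be the partition of $I$ into $2^i$ equal intervals, and put
\[
M_J=\max_J|X_J|,\qquad \mathcal S_I=\sum_{i=0}^m\sum_{J\in\mathcal D_i}M_J^2 .
\]
Each block of $X_J-X_I$ solves the homogeneous equation and is nonincreasing in modulus away from its starting point. Hence $M_J\le CM_I$. We first construct $G$ when $\mathcal S_I$ is small, and then show that it is small for most $k$.

\subsubsection*{The transformation}
On $J\in\mathcal D_i$ we cut off $X_J$ so that it vanishes at both ends. For a forward block let $s$ be the right end of $J$, and for a backward block the left end. Define an off-diagonal matrix $\rho_i$ by
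\[
(\rho_i)_{ab}(x)=(X_J)_{ab}(x)-\chi(x)\,e_{ab}(x,s)(X_J)_{ab}(s),\qquad
\chi(x)=\max\Big\{0,\,1-\frac{K|x-s|}{|I|}\Big\}.
\]
Since $|J|\ge|I|/K$, the function $\rho_i$ vanishes at both ends of $J$. It is therefore absolutely continuous on $I$. It satisfies
\[
\rho_i'=k[\Lambda,\rho_i]+V-V^{(i)},\qquad V^{(i)}_{ab}=\chi'\,e_{ab}(\cdot,s)(X_J)_{ab}(s)\quad\text{on }J .
\]
On the support of $\chi$ we have $k|x-s|\le2L$, so the exponential is bounded there. Consequently
\begin{equation}\label{local}
\max_J|\rho_i|+\int_J|V^{(i)}|\le CM_J,\qquad J\in\mathcal D_i .
\end{equation}

Set $\rho_{m+1}=0$ and $V^{(m+1)}=V$. For $0\le i\le m$, let $R_i=\rho_i-\rho_{i+1}$ and $G_i=\I+R_i$. Then $R_i'=k[\Lambda,R_i]+V^{(i+1)}-V^{(i)}$, which we rewrite as
\[
G_i'=k[\Lambda,G_i]+V^{(i+1)}G_i-G_iV^{(i)}-F_i,\qquad F_i=V^{(i+1)}R_i-R_iV^{(i)} .
\]
Now take $G=G_mG_{m-1}\cdots G_0$. In its derivative the terms with $V^{(1)},\dots,V^{(m)}$ cancel in pairs. This gives the equation in \eqref{G}, with
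\[
F=GV^{(0)}+\sum_{i=0}^m(G_m\cdots G_{i+1})\,F_i\,(G_{i-1}\cdots G_0).
\]

By \eqref{local}, $\sum_i|\rho_i(x)|^2\le C\mathcal S_I$ at every $x$. If $\mathcal S_I$ is small enough, Lemma \ref{product} shows that every product $G_l\cdots G_i$ is within $C(M_I+\mathcal S_I)$ of $\I$. The constant is independent of the number of factors.

To estimate $F_i$ for $i<m$, let $J\in\mathcal D_i$ have halves $J'$ and $J''$. Then \eqref{local} gives
\[
\int_J|F_i|\le C\big(M_J^2+M_{J'}^2+M_{J''}^2\big).
\]
For $J\in\mathcal D_m$ we have $\int_J|F_m|\le C\big(M_J^2+(\int_J|V|)^2\big)$, and
\[
\sum_{J\in\mathcal D_m}\Big(\int_J|V|\Big)^2\le\frac LK\|V\|_2^2\le C\eta(h).
\]
Finally, $\|V^{(0)}\|_1\le CM_I$. Since $G=\I$ at both ends of $I$, the matrices built on the different intervals join continuously. Hence the normal form \eqref{normal} holds with
\begin{equation}\label{delta}
\delta(k)=\tau(h)+\beta(K)+\sum_I(M_I+\mathcal S_I),
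\end{equation}
whenever this quantity is below a fixed constant.

\subsubsection*{Averaging over the frequency}
Write $\langle f\rangle_K=K^{-1}\int_K^{2K}f(k)\,dk$. We claim that
\begin{equation}\label{avg}
\langle M_J^2\rangle_K\le\frac CK\int_J\big(|V_0|^2+|V_1|^2\big).
\end{equation}
By symmetry it suffices to consider a forward block. Such a block equals $\int e_{ab}(x,t)V_{ab}(t)\,dt$, taken from the left end of $J$ to $x$.

If $\Re(\sigma_a-\sigma_b)\le-c$, the Cauchy--Schwarz inequality gives the bound for each $k$. Otherwise $\phi(t)=\int_0^t\Im(\sigma_a-\sigma_b)$ is a $\mathcal C^1$ diffeomorphism on $I$. The weight $|e_{ab}(x,t)|$ is nondecreasing in $t\le x$ and at most one, so it is an average of indicator functions of intervals. Therefore
\[
|(X_J)_{ab}(x)|\le\sup_{[x_1,x_2]\subset J}\Big|\int_{x_1}^{x_2}e^{-\ii k\phi(t)}V_{ab}(t)\,dt\Big| .
\]
The Carleson--Hunt theorem \cite[Chapter 6]{Grafakos} states that
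\[
\int_{\mathbb R}\sup_{s_1<s_2}\Big|\int_{s_1}^{s_2}e^{-\ii ks}f(s)\,ds\Big|^2dk\le C\|f\|_2^2,\qquad f\in L^2(\mathbb R).
\]
We substitute $s=\phi(t)$ and apply it separately to the entries of $V_0$ and $V_1$, restricted to $J$. This proves \eqref{avg}.

Summing \eqref{avg} over the dyadic intervals, as in the square variation estimates of Lewko and Lewko \cite{LL}, we get from \eqref{V}
\[
\langle M_I\rangle_K\le C\sqrt{\eta(h)},\qquad \langle\mathcal S_I\rangle_K\le C(m+1)\eta(h).
\]

A set $\mathcal K\subset[1,\infty)$ has \emph{density one} if $|\mathcal K\cap[1,R]|\sim R$ as $R\to\infty$. It has \emph{logarithmic density one} if $\int_{\mathcal K\cap[1,R]}dk/k\sim\log R$. By \eqref{eta} and Kronecker's lemma, $N^{-1}\sum_{m\le N}(m+1)\eta(2^{-m})\to0$. So the logarithmic means of $\delta$ tend to zero. If $\eta(h)\log(1/h)\to0$, its ordinary means tend to zero too. By Chebyshev's inequality and a diagonal choice of thresholds, a nonnegative function with vanishing means tends to zero along a set of the corresponding density one. We have proved our main result.

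\begin{theorem}\label{thm:main}
Assume (H1)--(H3). For every admissible mode and every corresponding transported eigenvector, equation \eqref{ode} with $\eps=1/k$ has a solution \eqref{wkb} whenever $k$ is large and the quantity \eqref{delta} is below a fixed constant. With $h=1/K$,
\[
\frac1K\int_K^{2K}\delta(k)\,dk\le C\Big(\tau(h)+\sqrt{\eta(h)}+\eta(h)\log K\Big)+\beta(K).
\]
In particular:
\begin{enumerate}
\item $\delta(k)\to0$ as $k\to\infty$ in a set $\mathcal K$ of logarithmic density one.
\item If $\eta(h)\log(1/h)\to0$, then $\mathcal K$ can be taken of density one. For $\Q\in\mathcal C^\alpha$ with $1/2<\alpha\le1$, the mean error is $O(K^{1/2-\alpha})$.
\item If $\Q$ is absolutely continuous, no values of $k$ need be excluded.
\end{enumerate}
\end{theorem}

For the last assertion, take $\Q_0=0$, so that $V=0$. In general an exceptional set is unavoidable, already for scalar $\Q\in\mathcal C^\alpha$ with $\alpha<1$, because of the resonances constructed in \cite{CDS}.

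\subsection{Sharpness of the assumptions}\label{sharp}

We now test the condition $\Q_0\in H^{1/2}$. Take numbers $0\le b_l\le1/9$ with $lb_l\to0$, and on $[0,2\pi]$ define
\[
u(x)=\sum_{l\ge1}\sqrt{2^{-l}b_l}\;e^{\ii2^lx},\qquad
\Q^\pm=\pm3\,\I+\begin{pmatrix}1&\bar u\\u&-1\end{pmatrix}.
\]
Then $|u|<1$ and $u\in\mathcal C^{1/2}$. The eigenvalues are $\mu_1=\pm3+\varrho$ and $\mu_2=\pm3-\varrho$, where $\varrho=\sqrt{1+|u|^2}$. They are positive for $\Q^+$ and negative for $\Q^-$. The matrices belong to $H^{1/2}$ exactly when $\sum b_l<\infty$, and then the preceding theorems apply.

\begin{proposition}\label{prop:sharp}
Let $\sum b_l=\infty$, and let $\p\not\equiv0$ be any continuous solution of $\Q^\pm\p=\mu_1\p$. For $\Q^-$, formula \eqref{wkb} does not hold with $\delta\to0$ along any sequence $k\to\infty$. For $\Q^+$, it does not hold along any set of logarithmic density one.
\end{proposition}

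\begin{proof}
The function $u$ extends holomorphically to the upper half-plane. We now define $\Q_h$ by replacing $u$ with $u_h(x)=u(x+\ii h)$. For $h=2^{-m}$, termwise estimates and Parseval's identity give
\begin{gather*}
\|u-u_h\|_\infty+h\|u_h'\|_\infty\le Ch^{1/2},\\
h^{-1}\big(\|u-u_h\|_2^2+h^2\|u_h'\|_2^2\big)\le C\sum_lb_l2^{-|l-m|}=o(1/m).
\end{gather*}
When $\Q_1=0$, the derivation of \eqref{normal} uses only bounds of this kind and the boundedness of $T_h^{\pm1}$. The latter holds here because $\mathcal A$ is anti-Hermitian. So \eqref{normal} holds with $\delta\to0$, for all $k$ in the case of $\Q^-$, and along a set of density one in the case of $\Q^+$. It suffices to exclude \eqref{wkb} along a sequence on which this is so.

A unit eigenvector for $\mu_1$ is $v(u)=(1+\varrho,u)^T/\sqrt{2\varrho(1+\varrho)}$. Choose $T_0$ with first column $v(u(0))$. The first column of $T_h$ is then $c_he^{-\ii\vartheta_h}v(u_h)$, where $c_h\to1$ and
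\[
\vartheta_h(x)=\int_0^x\frac{\Im(\bar u_hu_h')}{2\varrho_h(1+\varrho_h)},\qquad \varrho_h=\sqrt{1+|u_h|^2}.
\]
This is Berry's phase \cite{Berry}. The exterior derivative of the form $\Im(\bar u\,du)/(2\varrho(1+\varrho))$ is $1/(2\varrho^3)$ times the area form of the $u$-plane. By Stokes' theorem and periodicity,
\[
\vartheta_h(2\pi)=\int_h^\infty\!\!\int_0^{2\pi}\frac{|u'(x+\ii t)|^2}{2\varrho_t(x)^3}\,dx\,dt .
\]
The integral of $|u'|^2$ over the whole half-strip is $\pi\sum b_l$, so $\vartheta_h(2\pi)\to\infty$.

Suppose that \eqref{wkb} holds for a mode $a=(1,\pm)$, and write $\p=f\,v(u)$. The function $W=\exp(-k\int_0^x\sigma_a)U$ is bounded and satisfies $W_a'=(EW)_a$. Hence $W_a(x)=W_a(0)+o(1)$ uniformly. On the other hand, applying $P_h^{-1}$ to \eqref{wkb} gives $W_a=e^{\ii\vartheta_h}f+o(1)$. So $|f|$ is a nonzero constant, and $e^{-\ii\vartheta_h}$ converges uniformly to $f/f(0)$. The total change of argument $\vartheta_h(2\pi)$ must then stay bounded, a contradiction.
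\end{proof}

For $b_l=1/(9l\log(l+2))$ the modulus of continuity of $u$ is $O\big(h^{1/2}(\log\frac1h)^{-1/2}\big)$. Thus the modulus $h^{1/2}(\log\frac1h)^{-\kappa}$ guarantees the conclusions of our theorems if and only if $\kappa>1/2$. The scalar equations with coefficients $\mu_1$ and $\mu_2$ still obey the WKBJ formula, by the same reduction with $T_h=1$. The failure is therefore due to the coupling.

\begin{remark}
Admissibility cannot be dropped, even for smooth $\Q$ whose spectrum avoids $[0,\infty)$, as in the complex case of \cite{KK}. On $[-1,1]$ let
\[
\Q=-\begin{pmatrix}4&0\\f&\gamma^2\end{pmatrix},\qquad \gamma=2+\ii-x,\qquad f\in\mathcal C^\infty[-1,1].
\]
Theorem \ref{thm:exp} gives a solution $z$ of $\eps^2z''=\gamma^2z$ with
\[
g_k:=e^{-2kx}z=(\gamma^{-1/2}+o(1))\,e^{k(\ii x-x^2/2)} .
\]
Suppose that \eqref{wkb} holds with $\delta\to0$ for the exponent $-2$ and all large $k$. Then $y_1=c_1e^{-2kx}+c_2e^{2kx}$, with $|c_1|\ge c$ and $c_2=O(e^{-4k})$. Green's identity gives
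\[
\int_{-1}^1fy_1z=\eps^2\big[y_2'z-y_2z'\big]_{-1}^1=O(e^{-k/2}).
\]
Also $c_2e^{2kx}z=O(e^{-k/2})$ on $[-1,1]$, so $\int fg_k=O(e^{-k/2})$. If this held for every $f$, the Banach--Steinhaus theorem would give $|\int fg_k|\le Ce^{-k/2}\|f\|_{\mathcal C^N}$ for some $N$ and all large integers $k$. But for $f=e^{-\ii kx}$ the integral has order $k^{-1/2}$. Hence \eqref{wkb} fails for some smooth $f$.
\end{remark}

\section{The WKBJ approximation for reaction-diffusion systems}\label{RD}

Consider the linearized RD system for $n$ species,
\begin{equation}\label{rd}
\mathbf w_t=\eps^2\mathbb D\mathbf w_{xx}+\mathbb J(x)\mathbf w,\qquad \mathbf w_x=0\ \text{ at }x=0,L .
\end{equation}
Here $\mathbb D$ is a positive diagonal matrix, and $\mathbb J$ is a real matrix satisfying (H2). A solution $e^{\lambda t}\y(x)$ corresponds to \eqref{ode} with $\Q(x;\lambda)=\mathbb D^{-1}(\mathbb J(x)-\lambda\I)$. In the limit $\lambda\to\infty$ at fixed $\eps$, also studied in \cite{KK}, the kinetics is a lower-order term and \cite{SS} applies. We consider instead $\eps\to0$ with bounded growth rates, where the regularity of $\mathbb J$ matters.

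Fix a real $\lambda_0$ such that $\Q(x;\lambda_0)$ has simple nonzero eigenvalues for all $x$ and satisfies (H3). A simple real eigenvalue of a real matrix remains real under real perturbations. So each $\mu_j$ is either positive throughout $[0,L]$ or avoids $[0,\infty)$. Let $\mathcal P$ index the positive ones. We choose $\gamma_j=\ii\sqrt{\mu_j}$ for $j\in\mathcal P$, and $\Re\gamma_j>0$ otherwise. Put
\[
S_j(\lambda)=\int_0^L\sqrt{\mu_j(x;\lambda)}\,dx,\qquad j\in\mathcal P .
\]

Let $\mathcal K$ be the set given by Theorem \ref{thm:main} for $\Q(\cdot\,;\lambda_0)$, and let $k\to\infty$ in $\mathcal K$. Write $\lambda=\lambda_0+\eps z$, with $z$ in a fixed complex disc, and keep the matrices $P_h$ and $G$ constructed for $\lambda_0$. In \eqref{Zraw}, the matrix $\Delta$ changes by $\eps z\,\Gamma^{-1/2}T_h^{-1}\mathbb D^{-1}T_h\Gamma^{-1/2}$. First-order perturbation theory gives $(T^{-1}\mathbb D^{-1}T)_{jj}=2\gamma_j\partial_\lambda\gamma_j$. Thus \eqref{Z} acquires the term $z(\partial_\lambda\Lambda+B_1)+o(1)$, with $B_1$ continuous and off-diagonal.

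We remove $zB_1$ together with $B$, taking $H$ affine in $z$. The result is
\[
Z=(\I+o(1))U,\qquad U'=(k\Lambda+z\,\partial_\lambda\Lambda+E)U,\qquad \|E\|_1=o(1).
\]
All these matrices are holomorphic in $z$, and the errors are uniform in $z$.

Prescribe $c_{j,+}=U_{j,+}(L)$ and $c_{j,-}=U_{j,-}(0)$, and integrate each component from the end where it is prescribed. The kernels are bounded because $\Re\gamma_j\ge0$. A contraction argument therefore parametrizes all solutions by $c$, holomorphically in $z$. With $\zeta_j=\int_0^L(k\gamma_j+z\,\partial_\lambda\gamma_j)$, it gives
\[
U_{j,+}(0)=e^{-\zeta_j}c_{j,+}+o(|c|),\qquad U_{j,-}(L)=e^{-\zeta_j}c_{j,-}+o(|c|).
\]
The Neumann conditions say that $Z_{j,+}=Z_{j,-}$ at both ends. Up to sign, their determinant is
\[
\prod_{j=1}^n(1-e^{-2\zeta_j})+o(1)=\prod_{j\in\mathcal P}\Big(1-e^{-2\ii(kS_j(\lambda_0)+zS_j'(\lambda_0))}\Big)+o(1).
\]
Its zeros are the eigenvalues, counted with algebraic multiplicity \cite{Naimark}. Hurwitz's theorem now gives the quantization rule.

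\begin{theorem}\label{thm:RD}
Under the assumptions of this section, suppose that $S_j'(\lambda_0)\ne0$ for $j\in\mathcal P$. Let $1/\eps\to\infty$ along any sequence in $\mathcal K$ on which $S_j(\lambda_0)/\eps\to\varphi_j$ modulo $\pi$ for all $j\in\mathcal P$. Then the rescaled eigenvalues $(\lambda-\lambda_0)/\eps$ of \eqref{rd} converge, locally in $\mathbb C$ and with multiplicities, to the union of the progressions
\[
\{z:\ \varphi_j+zS_j'(\lambda_0)\in\pi\mathbb Z\},\qquad j\in\mathcal P .
\]
\end{theorem}

Every sequence tending to infinity in $\mathcal K$ has such a subsequence. So the eigenvalues within $O(\eps)$ of $\lambda_0$ are given, up to $o(\eps)$, by $S_j(\lambda)\in\pi\eps\mathbb Z$. In particular, if $\lambda_0>0$ and $\mathcal P\ne\emptyset$, the system is unstable for all large $1/\eps\in\mathcal K$.

For two species, suppose that $\tr\mathbb J<0$, that $\lambda_0\ge0$, and that $\Q(x;\lambda_0)$ has two distinct positive eigenvalues for all $x$. At either eigenvalue $\mu$,
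\[
\partial_\lambda\det(\mathbb J-\lambda\I-\mu\mathbb D)=-\tr(\mathbb J-\lambda\I-\mu\mathbb D)>0 .
\]
Hence $\partial_\lambda\mu_j$ never vanishes, and $S_j'(\lambda_0)\ne0$. All the assumptions hold, and we recover the selection rule of Krause et al.\ \cite{Krause} for modes that extend over the whole domain. The kinetics may now be nowhere differentiable.

\section{Discussion}

The classical WKBJ modes, with the phases of the unsmoothed coefficients, describe a coupled system that has only half a derivative. The condition $\Q_0\in H^{1/2}$ enters twice. It makes the transport of eigenvectors converge, and it makes resonances rare. Proposition \ref{prop:sharp} shows that the first of these requirements cannot be relaxed, even for Hermitian matrices with a negative spectrum.

Several questions remain. We have not shown that Dini continuity is necessary. Nor do we know whether logarithmic density can be replaced by ordinary density throughout the class (H2). Turning points and eigenvalue crossings are excluded by (H1), so Theorem \ref{thm:RD} does not cover the localized modes of \cite{Krause}. For a rough coefficient the set of turning points may be infinite, and it is unclear what should replace the Airy function there.

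\appendix

\section{Two lemmas used in Section \ref{system}}\label{details}

For H\"older exponents above $1/2$, the existence of the transport follows from Young integration \cite{Lyons}. At the endpoint we use the curvature of Kato's connection.

\begin{lemma}\label{transport}
Under (H1) and (H2), there is a continuous invertible matrix $T$ with $\|T_h-T\|_\infty\le C\tau(h)$.
\end{lemma}

\begin{proof}
Along with $\mathcal A$, define
\[
\mathcal B=\sum_j(\partial_h\Pi_{j,h})\Pi_{j,h},\qquad \mathcal F=\partial_h\mathcal A-\partial_x\mathcal B+[\mathcal A,\mathcal B].
\]
The mixed second derivatives cancel in $\mathcal F$, so $|\mathcal F|\le C|\partial_x\Q_h||\partial_h\Q_h|$. We use \eqref{moll}, the Cauchy--Schwarz inequality for the part with $\Q_{0,h}'$, and $\Q_1'\in L^1$ for the rest. This gives
\[
\|\mathcal B\|_\infty+\|\mathcal F\|_1\le g(h):=C\Big(\frac{\omega_\infty(h)}h+\frac{\omega_2(h)^2}{h^2}\Big).
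\]

Let $\mathcal U_h(x,s)$ be the propagator of $\partial_x\mathcal U=\mathcal A\mathcal U$. It is continuously differentiable in $h>0$, because $\mathcal A$ is so as a map into $L^1$. The matrix $Y=\partial_h\mathcal U_h-\mathcal B(x)\mathcal U_h$ satisfies $\partial_xY=\mathcal AY+\mathcal F\mathcal U_h$, and equals $-\mathcal B(s)$ at $x=s$. Therefore
\begin{equation}\label{variation}
\partial_h\mathcal U_h(x,s)=\mathcal B(x)\mathcal U_h(x,s)-\mathcal U_h(x,s)\mathcal B(s)+\int_s^x\mathcal U_h(x,t)\mathcal F(t)\mathcal U_h(t,s)\,dt .
\end{equation}

Choose a small $h_0$ with $\int_0^{h_0}g<1/18$. Divide $[0,L]$ into finitely many intervals, so short that $|\mathcal U_{h_0}(x,s)|\le2$ for $x,s$ in the same interval. On one such interval, let $N(h)=\max_{x,s}|\mathcal U_h(x,s)|$. As long as $N\le3$, formula \eqref{variation} gives $|\partial_h\mathcal U_h|\le18g(h)$. By continuity, $N(h)<3$ for all $0<h\le h_0$.

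Composing over the intervals bounds $\mathcal U_h$ on $[0,L]^2$, uniformly in $h$. Then \eqref{variation} gives $|\partial_h\mathcal U_h|\le Cg(h)$ everywhere, so $\mathcal U_h$ converges uniformly with error $O(\tau(h))$. The limit is invertible, since $\mathcal U_h(x,0)^{-1}=\mathcal U_h(0,x)$ converges too. Finally, $T_h(x)=\mathcal U_h(x,0)T_h(0)$ and $T_h(0)=T_0+O(\omega_\infty(h))$.
\end{proof}

\begin{lemma}\label{product}
Let $\rho_0,\dots,\rho_{m+1}$ be square matrices with $s=\sum_i|\rho_i|^2\le1/4$ in the operator norm, and let $G_i=\I+\rho_i-\rho_{i+1}$. There is an absolute constant $C$ such that
\[
|G_l\cdots G_i-\I|\le C\big(\max_j|\rho_j|+s\big),\qquad 0\le i\le l\le m .
\]
\end{lemma}

\begin{proof}
Put $q_i=\rho_{i+1}(\rho_i-\rho_{i+1})(\I+\rho_i)^{-1}$, so that $\sum_i|q_i|\le4s$. Direct multiplication gives $G_i=(\I+\rho_{i+1})^{-1}(\I+q_i)(\I+\rho_i)$. The product therefore telescopes:
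\[
G_l\cdots G_i=(\I+\rho_{l+1})^{-1}(\I+q_l)\cdots(\I+q_i)(\I+\rho_i).
\]
The product of the middle factors is within $e^{4s}-1$ of $\I$. The two outer factors are within $2\max_j|\rho_j|$ of $\I$.
\end{proof}

\end{document}
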